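\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gfcd}{Gfcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\C}{\mathrm C}
\newcommand{\eps}{\varepsilon}

\title[The threshold $\aleph_\omega$]{Gorenstein flat versus Gorenstein
flat-cotorsion dimension: the threshold is $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
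We prove that the Gorenstein flat dimension and the Gorenstein flat-cotorsion
dimension agree over every ring of cardinality less than $\aleph_\omega$, with no
coherence or finiteness assumption. Over an arbitrary ring, they agree on every
module with a projective resolution whose terms have fewer than $\aleph_\omega$
generators. Both bounds are sharp: there is a commutative ring of cardinality
$\aleph_\omega$ with a simple Gorenstein flat-cotorsion module of infinite
Gorenstein flat dimension. We also prove that Gorenstein projective modules are
Gorenstein flat over every ring of cardinality less than $\aleph_\omega$. For an
explicit finitely presented complex algebra, both this inclusion and the equality
of the two dimensions are independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Christensen, Estrada, Liang, Thompson, Wu and Yang \cite{CELTWY} introduced the
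Gorenstein flat-cotorsion dimension $\Gfcd_R M$ of a complex $M$ over a ring $R$.
Their main theorem compares it with the Gorenstein flat dimension
\cite[Theorem~B, Theorem~5.7, Corollary~5.8]{CELTWY}:
\begin{equation}\label{eq:old}
\begin{gathered}
\Gfcd_R M\le \Gfd_R M,\\
\text{with equality if $\Gfd_RM<\infty$ or if $R$ is right coherent.}
\end{gathered}
\end{equation}
This leaves open whether $\Gfcd_RM$ can be finite while $\Gfd_RM$ is infinite.
To our knowledge no such example was known, and equality was not known even for
all countable rings.

A parallel question, due to Holm, asks whether Gorenstein projective modules are
Gorenstein flat. The answer is yes over right coherent rings whose flat left
modules have bounded projective dimension, and over rings whose injective right
modules have finite flat dimension; see \cite{Holm,Iacob}. Hua, Li and Zhang
\cite{HLZ} recently proved it for module-finite algebras over commutative
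noetherian rings. In general the answer is no: Zhang \cite{Zhang} constructed a
commutative coherent counterexample of dimension $\aleph_\omega$ over any field.
Because that ring is coherent, it does not separate the two dimensions in
\eqref{eq:old}. In a related direction, Dai and Hu \cite{DH} showed that
$\aleph_\omega$ is the least cardinality of a coherent ring over which Gorenstein
and Ding injectivity differ.

\subsection*{New results}
Call a module \emph{small} if, for some integer $n\ge0$, it has a presentation
with at most $\aleph_n$ generators and at most $\aleph_n$ relations.

\begin{main}\label{A}
Let $R$ be a ring and $M$ an $R$-complex. Then $\Gfcd_RM=\Gfd_RM$ in each of the
following cases.
\begin{enumerate}
\item[(a)] $|R|<\aleph_\omega$, and $M$ is arbitrary.
\item[(b)] $R$ is arbitrary, and $M$ has a semi-flat replacement $F$ such that
$F_i$ is small for all $i\gg0$.
\end{enumerate}
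If $|R|<\aleph_\omega$, then the Gorenstein flat-cotorsion modules are exactly the
modules that are Gorenstein flat and cotorsion.
\end{main}

Part (b) applies, over any ring, to every module with a resolution by countably
generated projective modules. The next theorem shows that the two dimensions
differ in general and that neither bound in Theorem~\ref{A} can be improved.

\begin{main}\label{B}
\leavevmode
\begin{enumerate}
\item[(a)] There is a commutative ring $R$ of cardinality $\aleph_\omega$ with a
simple module $G$ that is Gorenstein flat-cotorsion and satisfies
\[ \Gfcd_RG=0,\qquad \Gfd_RG=\infty. \]
Moreover, $R$ has a Ding projective module that is not Gorenstein flat.
\item[(b)] There is a finitely presented ring $R_\ZZ$ such that, for every field
$k$, the following conditions on $R_k=k\otimes_\ZZ R_\ZZ$ are equivalent:
\begin{enumerate}
\item[(i)] $|k|<\aleph_\omega$;
\item[(ii)] $\Gfcd_{R_k}M=\Gfd_{R_k}M$ for every $R_k$-complex $M$;
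\item[(iii)] every Gorenstein projective $R_k$-module is Gorenstein flat.
\end{enumerate}
In particular, for $k=\mathbb C$, statements \textup{(ii)} and \textup{(iii)} are
independent of ZFC, provided ZFC is consistent.
\end{enumerate}
\end{main}

Write $N^+=\Hom_\ZZ(N,\QZ)$. The method used for Theorem~\ref{A} also answers
Holm's question for all rings of cardinality less than $\aleph_\omega$.

\begin{main}\label{C}
Let $P$ be a complex of projective $R$-modules and $N$ an $R$-module such that
$\Hom_R(P,N^{(I)})$ is acyclic for every set $I$. If $|R|<\aleph_\omega$, or if
every $P_i$ is small, then $N^+\otimes_RP$ is acyclic.

Consequently, if $|R|<\aleph_\omega$, then every Gorenstein projective $R$-module
is Gorenstein flat, and the Gorenstein projective modules form the left class of
a complete hereditary cotorsion pair.
\end{main}

Thus Zhang's example, taken over a countable field, has the least possible
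cardinality among all rings.

\subsection*{Method and sources of ideas}
For each $n\ge0$ we construct an exact functor $\Phi_n$ with three properties.
The module $\Phi_n(N)$ has a finite resolution by summands of products of direct
sums of copies of $N$. Maps into $\Phi_n(N)$ detect all nonzero elements of
$N^+\otimes_RZ$ when $Z$ is $\aleph_n$-presented. Finally, $\Phi_n(N)$ is
pure-injective when $|R|\le\aleph_n$. For $n=0$ the functor is a countable product
modulo the corresponding direct sum, and its pure-injectivity over countable
rings is classical.

Lemma~\ref{lem:vanish} is an analogue of the vanishing theorem for the cohomology
of large abelian torsion groups in \cite[Corollary~6.9]{DKLT}.
Lemma~\ref{lem:nonvanish} uses a diagonal argument in the style of Eklof and Fuchs
\cite{EF}. The countably generated case of Theorem~\ref{C} is accessible by known
Mittag-Leffler methods; see \cite[Section~2]{SS08}, and \cite{DZ} for related work
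on Gorenstein modules. The idea of tensoring a periodic complex with a projective
resolution of a flat module, used in Section~\ref{sec:examples}, appears in
\cite{Zhang}. Lemma~\ref{lem:field} is in the spirit of computations of Osofsky
and Gruson on fields of rational functions; see \cite{Osofsky,Thorup}.

\section{Conventions and quoted results}

Modules are left modules unless stated otherwise. For a complex $F$ put
$\C_i(F)=\Coker(F_{i+1}\to F_i)$. A module $Y$ is \emph{cotorsion} if
$\Ext^1_R(F,Y)=0$ for all flat modules $F$; the higher Ext groups then vanish too.

An acyclic complex $T$ of flat-cotorsion modules is \emph{totally acyclic} if
$\Hom_R(T,W)$ is acyclic for every flat-cotorsion module $W$
\cite[Remark~3.1]{CELTWY}. The modules $\C_i(T)$ are then called \emph{Gorenstein
flat-cotorsion}. They are cotorsion \cite[Lemma~3.2]{CELTWY}. Their class contains
the flat-cotorsion modules and is closed under finite direct sums.

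An acyclic complex $F$ of flat modules is \emph{F-totally acyclic} if
$E\otimes_RF$ is acyclic for every injective right module $E$. The modules
$\C_i(F)$ are then \emph{Gorenstein flat}. If $P$ is an acyclic complex of
projective modules and $\Hom_R(P,W)$ is acyclic for all projective (respectively,
flat) modules $W$, then the modules $\C_i(P)$ are \emph{Gorenstein projective}
(respectively, \emph{Ding projective}).

A \emph{semi-flat replacement} of $M$ is a complex $F$ of flat modules, isomorphic
to $M$ in the derived category, such that $-\otimes_RF$ preserves acyclicity. The
dimension $\Gfd_RM$ is the infimum of the integers $g$ such that $H_i(M)=0$ for
$i>g$ and $\C_g(F)$ is Gorenstein flat for some semi-flat replacement $F$. The
dimension $\Gfcd_RM$ is defined in the same way, except that $F$ must consist of
cotorsion modules and $\C_g(F)$ must be Gorenstein flat-cotorsion.

Call a complex $A$ \emph{flat-acyclic} if it is acyclic and has flat cycle
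modules. Equivalently, it has flat terms and $E\otimes_RA$ is acyclic for every
right module $E$. For such a complex, $\Hom_R(A,Y)$ is acyclic for every cotorsion
module $Y$.

We use the following published results.
\begin{enumerate}
\item[(F1)] Every module embeds in a cotorsion module with flat cokernel
\cite{BEE}. Every complex embeds in a complex of cotorsion modules with a cokernel
that is acyclic and semi-flat, hence flat-acyclic
(\cite{Gillespie}; see \cite[Fact~2.2]{CELTWY}).
\item[(F2)] If $P$ is a complex of projective modules and $A$ is flat-acyclic,
then $\Hom_R(P,A)$ is acyclic. Every complex $F$ of flat modules admits a morphism
$P\to F$ with flat-acyclic cone, where $P$ is a complex of projective modules
\cite[Proposition~8.1, Theorem~8.6]{Neeman}.
\item[(F3)] A direct limit of projective modules over a directed set of cardinality
at most $\aleph_n$ has projective dimension at most $n+1$; see \cite{Osofsky}.
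\item[(F4)] Over a ring of cardinality at most $\aleph_n$, every module $N$ admits
a pure exact sequence $0\to N\to I^0\to\dots\to I^{n+1}\to0$ with all $I^j$
pure-injective \cite{GJ}.
\item[(F5)] If $W$ is a semi-flat replacement of $M$ with cotorsion terms, then
$\C_i(W)$ is Gorenstein flat-cotorsion for every integer $i\ge\Gfcd_RM$. A nonzero
Gorenstein flat-cotorsion module has Gorenstein flat-cotorsion dimension $0$
\cite[Lemma~4.3, Remark~4.6]{CELTWY}.
\item[(F6)] The cycle modules of F-totally acyclic complexes of projective modules
are Gorenstein projective, and they form the left class of a complete hereditary
cotorsion pair \cite[Theorems~4.4 and~4.9]{SS20}.
\end{enumerate}

\section{The functors $\Phi_n$}\label{sec:phi}

\begin{lemma}\label{lem:local}
Let $S$ be a commutative ring, $N$ an $S$-module, and $\Sigma'\subseteq\Sigma$
multiplicative subsets of $S$. Put $Q'=\Sigma'^{-1}S$ and $Q=\Sigma^{-1}S$, and let
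$m\ge0$. Suppose that $\Ext^i_S(Q',N)=0$ for $i<m$ and that
\[ \bigcap_{s\in\Sigma}s\Ext^m_S(Q',N)=0. \]
Then $\Ext^i_S(Q,N)=0$ for $i\le m$.
\end{lemma}

\begin{proof}
Since $Q\otimes^{\mathbf L}_SQ'\cong Q$, we have
$\RHom_S(Q,N)\cong\RHom_S(Q,\RHom_S(Q',N))$. Hence $\Ext_S^i(Q,N)=0$ for $i<m$, and
$\Ext^m_S(Q,N)\cong\Hom_S(Q,\Ext^m_S(Q',N))$. The image of any homomorphism in the
last group lies in the displayed intersection.
\end{proof}

Fix an infinite cardinal $\kappa$, and let $\Lambda$ be the set of finite subsets
of $\kappa$. Put
\[
B=\ZZ[e_\alpha:\alpha<\kappa]/(e_\alpha^2-e_\alpha:\alpha<\kappa),
\qquad f_\alpha=1-e_\alpha .
\]
For $t\in\Lambda$ put $e_t=\prod_{\alpha\in t}e_\alpha$ and
$f_t=\prod_{\alpha\in t}f_\alpha$. For $X\subseteq\kappa$ put
\[
Q_X=B/(f_\alpha:\alpha\in X)=B[e_\alpha^{-1}:\alpha\in X],
\qquad H^i_X(-)=\Ext^i_B(Q_X,-).
\]
Let $h(X)$ be the least integer $m\ge0$ with $|X|<\aleph_m$, and let $h(X)=\infty$
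if $|X|\ge\aleph_\omega$. For finite $X$ the module $Q_X\cong Be_X$ is projective.
In general $Q_X$ is the direct limit of the $Q_t$ with $t\subseteq X$ finite. It is
therefore flat, and (F3) gives
\begin{equation}\label{eq:pd}
\pd_BQ_X\le h(X).
\end{equation}

The module $Q_X$ has a projective resolution $L^X$ with
\[ L^X_i=\bigoplus_{s\subseteq X,\ |s|=i}Bf_s . \]
The differential is the usual alternating sum of the inclusions
$Bf_s\subseteq Bf_{s\setminus\{\alpha\}}$. Indeed, for finite $X$ this is the
tensor product of the complexes $Bf_\alpha\hookrightarrow B$, which are homotopy
equivalent to the modules $Be_\alpha$. The general case follows by taking a
directed union. For $\alpha\notin X$, the complex $L^{X\cup\{\alpha\}}/L^X$ is
isomorphic to $f_\alpha L^X$ shifted by one. Thus, for every $B$-module $N$,
\begin{equation}\label{eq:quot}
H^{i+1}\Hom_B(L^{X\cup\{\alpha\}}/L^X,N)\cong H^i_X(f_\alpha N).
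\end{equation}

Given abelian groups $(A_y)_{y\in\Lambda}$, make $\bigoplus_yA_y$ a $B$-module by
letting $e_\alpha$ act on $A_y$ as $1$ if $\alpha\in y$ and as $0$ otherwise. We
call such $B$-modules \emph{diagonal}.

\begin{lemma}\label{lem:vanish}
If $N$ is diagonal and $X\subseteq\kappa$, then $H^i_X(N)=0$ for all $i\ne h(X)$.
In particular, all these groups vanish if $|X|\ge\aleph_\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:pd}, it suffices to show that $|X|\ge\aleph_m$ implies $H^i_X(N)=0$
for $i\le m$. We use induction on $m$. Choose $X'\subseteq X$ with $h(X')=m$. Then
$H^i_{X'}(N)=0$ for $i<m$, by induction if $m>0$ and trivially if $m=0$.

Write $N=\bigoplus_yA_y$. Let $\xi\in\bigcap_{\alpha\in X}e_\alpha H^m_{X'}(N)$ be
represented by a cocycle $c\colon L^{X'}_m\to N$. The module $L^{X'}_m$ has fewer
than $\aleph_m$ generators, so the image of $c$ lies in the sum of fewer than
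$\aleph_m$ of the submodules $A_y$. The union of the corresponding finite sets $y$
has cardinality less than $\aleph_m$. Choose $\alpha\in X$ outside this union. Then
$e_\alpha c=0$. Since $e_\alpha$ is idempotent and $\xi$ lies in its image,
$\xi=e_\alpha\xi=0$. Now apply Lemma~\ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:nonvanish}
Let $X\subseteq\kappa$ with $h(X)<\infty$, and let $N=\bigoplus_yA_y$ be diagonal.
Suppose that for each finite $t\subseteq X$ there is $y\in\Lambda$ with $y\cap X=t$
and $A_y\ne0$. Then $H^{h(X)}_X(N^{(\kappa)})\ne0$.
\end{lemma}

\begin{proof}
Put $D=N^{(\kappa)}$. We use induction on $h(X)$. If $X$ is finite, then
$H^0_X(D)=e_XD\ne0$.

Now let $h(X)=m+1$, so that $|X|=\aleph_m$. Enumerate
$X=\{x_\beta:\beta<\omega_m\}$ without repetitions. For $\beta\le\omega_m$ put
$X_\beta=\{x_\gamma:\gamma<\beta\}$ and $L^\beta=L^{X_\beta}$. Choose
$\beta_0<\omega_m$ such that $h(X_\beta)=m$ whenever $\beta_0\le\beta<\omega_m$.
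For each such $\beta$, the diagonal module $f_{x_\beta}N$ satisfies the hypothesis
of the lemma for $X_\beta$. By induction and \eqref{eq:quot}, there is a cocycle
\[ u_\beta\colon L^{\beta+1}_{m+1}\to D \]
that vanishes on $L^\beta_{m+1}$ and is not of the form $v\partial$ for any map
$v\colon L_m^{\beta+1}\to D$ vanishing on $L^\beta_m$.

We construct cocycles $c_\beta\colon L^\beta_{m+1}\to D^{(\beta)}$ for
$\beta_0\le\beta\le\omega_m$, each extending the earlier ones. Start with
$c_{\beta_0}=0$, and take unions at limit ordinals. Suppose that $c_\beta$ is given
and $\beta<\omega_m$. By \eqref{eq:pd} we can write $c_\beta=a\partial$ with
$a\colon L^\beta_m\to D^{(\beta)}$. Extend $a$ to $L^{\beta+1}_m$ by zero on the
new summands, and put
\[
c_{\beta+1}=(a\partial,u_\beta)\colon
L^{\beta+1}_{m+1}\longrightarrow D^{(\beta)}\oplus D=D^{(\beta+1)}.
\]

Suppose that $c_{\omega_m}=b\partial$ for some $b\colon L^X_m\to D^{(\omega_m)}$.
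We claim that $b(L^\beta_m)\subseteq D^{(\beta)}$ for some $\beta$ with
$\beta_0\le\beta<\omega_m$. If $m=0$, this holds because $L^\beta_0=B$ is cyclic
and independent of $\beta$. If $m>0$, then $\omega_m$ is regular and uncountable,
and $L^\beta_m$ has fewer than $\aleph_m$ generators for $\beta<\omega_m$. So we can
choose $\beta_0<\beta_1<\cdots<\omega_m$ with
$b(L^{\beta_j}_m)\subseteq D^{(\beta_{j+1})}$, and take $\beta=\sup_j\beta_j$.

For this $\beta$, the coordinate $v$ of $b$ with index $\beta$ vanishes on
$L^\beta_m$ and satisfies $v\partial=u_\beta$ on $L^{\beta+1}_{m+1}$. This
contradicts the choice of $u_\beta$. Hence $H^{m+1}_X(D^{(\omega_m)})\neq0$.
Finally, $D^{(\omega_m)}\cong D$ because $\aleph_m\le\kappa$.
\end{proof}

Now fix $n\ge0$ and take $\kappa=\aleph_n$. For a family $A=(A_y)_{y\in\Lambda}$ of
abelian groups, define a diagonal module and an abelian group by
\[
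D(A)=\bigoplus_{y\in\Lambda}A_y^{(\kappa)},\qquad
\Phi_n(A)=H^{n+1}_\kappa(D(A)).
\]
This is an additive functor of the family $A$. We identify an abelian group with
the corresponding constant family. If $N$ is an $R$-module, then $\Phi_n(N)$ is an
$R$-module by functoriality. A \emph{cone} in $\Lambda$ is a subset of the form
$\{y:y\supseteq t\}$ with $t\in\Lambda$. The intersection of two cones is a cone.

\begin{proposition}\label{prop:phi}
Let $u=(u_y)$ be a morphism of families, and let $N$ be an $R$-module.
\begin{enumerate}
\item The functor $\Phi_n$ is exact.
\item If $u_y=0$ for all $y$ in some cone, then $\Phi_n(u)=0$.
\item If $u_y\ne0$ for all $y$, then $\Phi_n(u)\ne0$.
\item If $P$ is a complex of projective $R$-modules and $\Hom_R(P,N^{(\kappa)})$ is
acyclic, then $\Hom_R(P,\Phi_n(N))$ is acyclic.
\item If $|R|\le\aleph_n$, then $\Phi_n(N)$ is a pure-injective $R$-module.
\end{enumerate}
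\end{proposition}

\begin{proof}
Write $Q=Q_\kappa$, and note that $h(\kappa)=n+1$.

(1) The functor $D$ is exact. By Lemma~\ref{lem:vanish}, both $H^n_\kappa$ and
$H^{n+2}_\kappa$ vanish on diagonal modules.

(2) If $u_y=0$ for all $y\supseteq t$, then $e_tD(u)=0$. But $e_t$ acts as the
identity on $Q$, and hence on $\Ext_B^{n+1}(Q,-)$.

(3) By (1), the image of $\Phi_n(u)$ is isomorphic to
$\Phi_n((\operatorname{Im}u_y)_y)$. This is nonzero by Lemma~\ref{lem:nonvanish}.

(4) By \eqref{eq:pd}, $Q$ has a projective resolution $L$ of length $n+1$.
Lemma~\ref{lem:vanish} gives an exact sequence of $R$-modules
\[
0\to\Hom_B(L_0,D(N))\to\dots\to\Hom_B(L_{n+1},D(N))\to\Phi_n(N)\to0.
\]
As an $R$-module, each $\Hom_B(L_i,D(N))$ is a summand of a product of copies of
$N^{(\kappa)}$. The class of modules $Y$ with $\Hom_R(P,Y)$ acyclic is closed under
products, summands and cokernels of monomorphisms. It therefore contains
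$\Phi_n(N)$.

(5) The ring $R'=B\otimes_\ZZ R$ has cardinality at most $\aleph_n$. By (F4) there
is a pure exact sequence of $R'$-modules
\[ 0\to D(N)\to I^0\to\dots\to I^{n+1}\to0 \]
with all $I^j$ pure-injective. Each $I^j$ is a summand of $V_j^+$ for some right
$R'$-module $V_j$. Put $J^j=\Hom_B(Q,I^j)$. This is a summand of
$(V_j\otimes_BQ)^+$, so it is a pure-injective $R$-module.

Let $Z$ be a finitely presented $R$-module. Since
$\Hom_R(Z,-)=\Hom_{R'}(B\otimes_\ZZ Z,-)$ on $R'$-modules, purity shows that
$\Hom_R(Z,I^\bullet)$ is a coresolution of the $B$-module
$\Hom_R(Z,D(N))\cong D(\Hom_R(Z,N))$. Its terms are summands of the modules
$(V_j\otimes_RZ)^+$. As $Q$ is flat, $\Ext^i_B(Q,-)$ vanishes on them for $i>0$.
The coresolution therefore computes $\Ext_B(Q,-)$, and we obtain isomorphisms,
natural in $Z$,
\[
H^i\Hom_R(Z,J^\bullet)\cong H^i_\kappa\bigl(D(\Hom_R(Z,N))\bigr)=
\begin{cases}\Phi_n(\Hom_R(Z,N)),&i=n+1,\\0,&i\ne n+1.\end{cases}
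\]
Taking $Z=R$ gives an exact sequence of $R$-modules
\begin{equation}\label{eq:J}
0\to J^0\to\dots\to J^{n+1}\to\Phi_n(N)\to0.
\end{equation}

The canonical map $H^{n+1}\Hom_R(Z,J^\bullet)\to\Hom_R(Z,H^{n+1}(J^\bullet))$ is
bijective when $Z$ is finitely generated and free. Both sides take cokernels in $Z$
to kernels; for the left side this follows from (1). So the map is bijective for
all finitely presented $Z$. Thus \eqref{eq:J} stays exact under $\Hom_R(Z,-)$ for
all such $Z$, that is, it is pure exact.

A pure monomorphism out of a pure-injective module splits. Working from the left,
we see that \eqref{eq:J} splits completely. Hence $\Phi_n(N)$ is a summand of
$J^{n+1}$.
\end{proof}

\section{Detecting tensors: proof of Theorem~\ref{C}}

\begin{proposition}\label{prop:detect}
Let $N$ and $Z$ be $R$-modules, and let $0\ne z\in N^+\otimes_RZ$. Suppose that $Z$
is $\aleph_n$-presented or that $|R|\le\aleph_n$. Then there is a homomorphism
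$f\colon Z\to\Phi_n(N)$ with $(1\otimes f)(z)\ne0$.
\end{proposition}

\begin{proof}
First let $Z$ be $\aleph_n$-presented. Write $Z=\varinjlim_{i\in I}Z_i$, where the
$Z_i$ are finitely presented and $I$ is directed with $|I|\le\kappa=\aleph_n$.
Denote the transition maps by $\varphi_{ji}\colon Z_i\to Z_j$. We may assume that
$I$ has a least element $0$ and that $z$ is the image of an element
\[ z_0=\sum_{l=1}^p\chi_l\otimes x_l\in N^+\otimes_RZ_0. \]

Choose a surjection $\kappa\to I$. For $y\in\Lambda$, let $i(y)\in I$ be an upper
bound for the image of $y$. For each $i\in I$, the set $\{y:i(y)\ge i\}$ contains a
cone. The image of $z_0$ in
\[ N^+\otimes_RZ_{i(y)}\cong\Hom_R(Z_{i(y)},N)^+ \]
is nonzero. So there is a homomorphism $g_y\colon Z_{i(y)}\to N$ with
\[ u_y:=\sum_{l=1}^p\chi_l\bigl(g_y\varphi_{i(y)0}(x_l)\bigr)\ne0\quad\text{in }\QZ. \]
Regard $u=(u_y)$ as a morphism from the constant family $\ZZ$ to the constant
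family $\QZ$. By Proposition~\ref{prop:phi}(3), there is $\xi\in\Phi_n(\ZZ)$ with
$\Phi_n(u)(\xi)\ne0$.

Let $\widetilde N$ be the quotient of $N^\Lambda$ by the submodule of elements that
vanish on some cone. Define $Z_i\to\widetilde N$ by sending $x$ to the class of the
element whose $y$-coordinate is $g_y\varphi_{i(y)i}(x)$ if $i(y)\ge i$, and is $0$
otherwise. These maps are compatible, so they induce a homomorphism
$g\colon Z\to\widetilde N$.

An element $a\in N^\Lambda$ is a morphism from the constant family $\ZZ$ to the
constant family $N$. The map $a\mapsto\Phi_n(a)(\xi)$ is $R$-linear by
functoriality. By Proposition~\ref{prop:phi}(2), it induces a homomorphism
$\theta\colon\widetilde N\to\Phi_n(N)$. Put $f=\theta g$. The well-defined map
\[
N^+\otimes_R\Phi_n(N)\to\Phi_n(\QZ),\qquad\chi\otimes w\mapsto\Phi_n(\chi)(w),
\]
sends $(1\otimes f)(z)$ to $\Phi_n(u)(\xi)\ne0$. This proves the first case.

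Now let $|R|\le\aleph_n$ and let $Z$ be arbitrary. Every finite subset of $Z$ lies
in a pure submodule of cardinality at most $\aleph_n$. So $z$ is the image of a
nonzero element of $N^+\otimes_RZ'$ for some such pure submodule $Z'$. The module
$Z'$ is $\aleph_n$-presented. Apply the first case to $Z'$, and extend the resulting
map to $Z$ using Proposition~\ref{prop:phi}(5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix $i$, put $Z=\C_i(P)$, and let $d\colon Z\to P_{i-1}$ be induced by the
differential. Then $H_i(N^+\otimes_RP)$ is the kernel of $1\otimes d$. By
hypothesis there is an $n$ such that $|R|\le\aleph_n$ or $Z$ is
$\aleph_n$-presented. Given $0\ne z\in N^+\otimes_RZ$, choose
$f\colon Z\to\Phi_n(N)$ as in Proposition~\ref{prop:detect}. By
Proposition~\ref{prop:phi}(4), $\Hom_R(P,\Phi_n(N))$ is acyclic, so $f$ factors
through $d$. Hence $(1\otimes d)(z)\ne0$. This proves the first assertion.

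Every injective right $R$-module is a summand of $N^+$ for some free module $N$.
Therefore, if $|R|<\aleph_\omega$, the complexes that define Gorenstein projective
modules are F-totally acyclic. The remaining assertions follow from this and (F6).
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $R$ be any ring. Let $\mathcal Y$ be the class of cotorsion modules $Y$ such
that $\Hom_R(T,Y)$ is acyclic for every totally acyclic complex $T$ of
flat-cotorsion modules. It contains all flat-cotorsion modules. Let $\mathcal G$ be
the class of modules $Z$ that embed in a Gorenstein flat-cotorsion module $G$ with
$G/Z$ flat. Then
\begin{equation}\label{eq:orth}
\Ext^1_R(Z,Y)=0\qquad\text{for all $Z\in\mathcal G$ and $Y\in\mathcal Y$.}
\end{equation}
Indeed, write $G=\C_0(T)$. The map $\Hom_R(T_0,Y)\to\Hom_R(\C_1(T),Y)$ is
surjective and $\Ext^1_R(T_0,Y)=0$, so $\Ext^1_R(G,Y)=0$. Since also
$\Ext^2_R(G/Z,Y)=0$, we obtain \eqref{eq:orth}.

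\begin{lemma}\label{lem:Y}
For every flat module $N$ and every $n\ge0$, the module $\Phi_n(N)$ is a pure
submodule of a module in $\mathcal Y$.
\end{lemma}

\begin{proof}
By (F1), embed $\Phi_n(N)$ in a cotorsion module $Y$ with flat cokernel. This
embedding is pure. Let $T$ be a totally acyclic complex of flat-cotorsion modules,
and choose $P\to T$ as in (F2). For every cotorsion module $Y'$, the map
$\Hom_R(T,Y')\to\Hom_R(P,Y')$ is a quasi-isomorphism. So it suffices to prove that
$\Hom_R(P,Y)$ is acyclic, and we know that $\Hom_R(P,W)$ is acyclic for all
flat-cotorsion modules $W$.

Let $F$ be any flat module. Repeated use of (F1) gives a flat-acyclic complex
$0\to F\to W^0\to W^1\to\cdots$ with all $W^j$ flat-cotorsion. By (F2),
$\Hom_R(P,F)$ is quasi-isomorphic to $\Hom_R(P,W^\bullet)$. The latter is the
inverse limit of the tower of acyclic complexes
$\Hom_R(P,W^0\to\dots\to W^j)$, whose transition maps are surjective. It is
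therefore acyclic.

Thus $\Hom_R(P,F)$ is acyclic for all flat $F$. By Proposition~\ref{prop:phi}(4),
$\Hom_R(P,\Phi_n(N))$ is acyclic. Since $Y/\Phi_n(N)$ is flat, $\Hom_R(P,Y)$ is
acyclic as well.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $0\to Z\to X\to Z'\to0$ be an exact sequence with $Z'\in\mathcal G$. If $Z$ is
small or $|R|<\aleph_\omega$, then the sequence stays exact under $E\otimes_R-$ for
every injective right module $E$.
\end{lemma}

\begin{proof}
We may assume that $E=N^+$ with $N$ free. Let $0\ne z\in E\otimes_RZ$. By
Proposition~\ref{prop:detect} and Lemma~\ref{lem:Y}, there are $Y\in\mathcal Y$ and
$f\colon Z\to Y$ with $(1\otimes f)(z)\ne0$. By \eqref{eq:orth}, $f$ extends to $X$.
So $z$ has nonzero image in $E\otimes_RX$.
\end{proof}

\begin{lemma}\label{lem:cosyzygy}
Every small module $Z\in\mathcal G$ admits an exact sequence
$0\to Z\to F\to Z'\to0$ in which $F$ is flat and $Z'$ is a small module in
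$\mathcal G$.
\end{lemma}

\begin{proof}
There are inclusions $Z\subseteq G\subseteq W$, where $G/Z$ is flat, $W$ is
flat-cotorsion, and $G'=W/G$ is Gorenstein flat-cotorsion. Suppose that $Z$ is
$\aleph_n$-presented. By Lazard's theorem, $W$ is the direct limit of a system of
finitely generated free modules. The limits of the directed subsystems of
cardinality at most $\aleph_n$ are $\aleph_n$-presented flat modules, and $W$ is
their $\aleph_{n+1}$-directed limit. Hence the inclusion of $Z$ in $W$ factors as
\[ Z\xrightarrow{\ a\ }F\xrightarrow{\ b\ }W \]
with $F$ flat and $\aleph_n$-presented. The map $a$ is injective, and $Z'=\Coker a$
is small. It remains to show that $Z'\in\mathcal G$.

Put $\Delta=\{(a(z),-z):z\in Z\}$ and $X=(F\oplus W)/\Delta$. The automorphism
$(x,w)\mapsto(x,b(x)+w)$ of $F\oplus W$ induces an isomorphism
$X\cong Z'\oplus W$. The map $(x,w)\mapsto w+G$ gives an exact sequence
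\[ 0\to F'\to X\to G'\to0,\qquad F'=(F\oplus G)/\Delta. \]
The module $F'$ is flat, since it contains $F$ with quotient $G/Z$. By (F1), embed
$F'$ in a flat-cotorsion module $W'$ with flat cokernel. Pushing out gives an exact
sequence $0\to W'\to X'\to G'\to0$, which splits by \eqref{eq:orth}. So $X'$ is
Gorenstein flat-cotorsion. In the chain $Z'\subseteq X\subseteq X'$, the quotients
$W$ and $W'/F'$ are flat. Hence $X'/Z'$ is flat, and $Z'\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By \eqref{eq:old}, it suffices to show that $\Gfcd_RM<\infty$ implies
$\Gfd_RM<\infty$.

(a) Let $T$ be a totally acyclic complex of flat-cotorsion modules. Apply
Lemma~\ref{lem:tensor} to the sequences $0\to\C_{i+1}(T)\to T_i\to\C_i(T)\to0$. It
shows that $T$ is F-totally acyclic. So every Gorenstein flat-cotorsion module is
Gorenstein flat, and the required implication follows from the definitions. Over
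any ring, a module that is Gorenstein flat and cotorsion is Gorenstein
flat-cotorsion \cite[Theorem~5.2]{CELTWY}. This proves the last assertion of the
theorem as well.

(b) Choose an integer $g\ge\Gfcd_RM$ such that $F_i$ is small for all $i\ge g$. By
(F1) there is an exact sequence $0\to F\to W\to A\to0$, where $W$ has cotorsion
terms and $A$ is acyclic and semi-flat. Then $W$ is a semi-flat replacement of $M$.
Since $A$ is acyclic, the sequences
\[ 0\to\C_i(F)\to\C_i(W)\to\C_i(A)\to0 \]
are exact, and each $\C_i(A)$ is flat. By (F5), $\C_i(F)$ is therefore a small
module in $\mathcal G$ for every $i\ge g$.

As $H_i(F)=0$ for $i>g$, the sequences $0\to\C_{i+1}(F)\to F_i\to\C_i(F)\to0$ are
exact for $i\ge g$. Splice them with the sequences obtained by applying
Lemma~\ref{lem:cosyzygy} repeatedly, starting from $\C_g(F)$. The result is an
acyclic complex of flat modules, all of whose cycle modules are small and lie in
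$\mathcal G$. By Lemma~\ref{lem:tensor} it is F-totally acyclic. Thus $\C_g(F)$ is
Gorenstein flat, and $\Gfd_RM\le g$.
\end{proof}

\section{Counterexamples: proof of Theorem~\ref{B}}\label{sec:examples}

Both examples come from one construction. Let $k$ be a field, $\Gamma$ a
$k$-algebra, and $U$ a $\Gamma$-bimodule on which $k$ acts centrally. Form the ring
\begin{equation}\label{eq:R}
R=\Gamma\oplus\Gamma\eps\oplus U,
\end{equation}
where $\eps$ is central and $\Gamma\eps\oplus U$ is an ideal of square zero. Write
$\Gamma[\eps]=\Gamma\oplus\Gamma\eps\cong R/U$. For a left or right module $V$ over
$R$ or $\Gamma[\eps]$, let $V_\eps$ denote the complex
\[ \cdots\xrightarrow{\ \eps\ }V\xrightarrow{\ \eps\ }V\xrightarrow{\ \eps\ }\cdots. \]

\begin{proposition}\label{prop:machine}
Let $S\subseteq\Gamma$ be a commutative subalgebra, $\Sigma\subseteq S$ a
multiplicative subset, and $Q=\Sigma^{-1}S$. Assume that
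\begin{enumerate}
\item $U\otimes_SQ=0$;
\item $\Ext^i_S(Q,U\otimes_\Gamma Y)=0$ for all $i\ge0$ and all $\Gamma$-modules $Y$;
\item $sU\ne0$ for every $s\in\Sigma$.
\end{enumerate}
Then $R$ has a Gorenstein flat-cotorsion module $G$ with $\Gfd_RG=\infty$. It also
has a Ding projective module of infinite Gorenstein flat dimension. If the
$R$-module $R\otimes_SQ$ is cotorsion, then one can take $G=\Gamma\otimes_SQ$.
\end{proposition}

\begin{proof}
Let $L\to Q$ be a free resolution over $S$, and put
\[ P=R_\eps\otimes_SL,\qquad F=R_\eps\otimes_SQ. \]
These are complexes of free and of flat $R$-modules, respectively. By (1) we have
$F\cong\Gamma[\eps]_\eps\otimes_SQ$. So $F$ is acyclic and
$\C_0(F)\cong\Gamma\otimes_SQ$.

The map $L\to Q$ is a quasi-isomorphism of semi-flat complexes, so it stays a
quasi-isomorphism after tensoring with any complex. Hence
$E\otimes_RP\to E\otimes_RF$ is a quasi-isomorphism for every right $R$-module $E$.
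Thus $P\to F$ has a flat-acyclic cone, and $P$ is acyclic.

\emph{Step 1: $\Hom_R(P,W)$ is acyclic for every flat $R$-module $W$.}
The module $W/UW$ is flat over $\Gamma[\eps]$, so $(W/UW)_\eps$ is acyclic. Hence
$(UW)_\eps\to W_\eps$ is a quasi-isomorphism. Since $\Hom_S(L,-)$ preserves
quasi-isomorphisms,
\[ \Hom_R(P,W)\cong\Hom_S(L,W_\eps)\simeq\Hom_S(L,(UW)_\eps). \]
As $\eps U=0$, the last complex is a product of shifts of $\Hom_S(L,UW)$. Flatness
of $W$ gives
\[ UW\cong U\otimes_RW\cong U\otimes_\Gamma(\Gamma\otimes_RW), \]
so $\Hom_S(L,UW)$ is acyclic by (2). In particular, $\C_0(P)$ is Ding projective.

\emph{Step 2: there is an injective right $R$-module $E$ with
$H_i(E\otimes_RF)\ne0$ for all $i$.}
Take $E=\Hom_k(R,U)$ with the action $(\varphi r)(x)=\varphi(rx)$. It is injective
by adjunction. As a right $\Gamma[\eps]$-module it is
$\Hom_k(\Gamma[\eps],U)\oplus\Hom_k(U,U)$. The complex $\Hom_k(\Gamma[\eps],U)_\eps$
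is acyclic, and $\eps$ annihilates the second summand. Since $Q$ is flat,
\[ H_i(E\otimes_RF)=H_i(E_\eps\otimes_SQ)\cong\Hom_k(U,U)\otimes_SQ. \]
By (3), no element of $\Sigma$ annihilates $\mathrm{id}_U$. So this localization is
nonzero.

\emph{Step 3.}
By (F1), choose an exact sequence $0\to F\to T\to A\to0$, where $T$ has cotorsion
terms and $A$ is flat-acyclic. If $R\otimes_SQ$ is cotorsion, take $T=F$. Then $T$
is an acyclic complex of flat-cotorsion modules. Since $A$ has flat terms, the
sequence stays exact under $E\otimes_R-$, and under $\Hom_R(-,W)$ for cotorsion
$W$. For flat-cotorsion $W$ we obtain
\[ \Hom_R(T,W)\simeq\Hom_R(F,W)\simeq\Hom_R(P,W)\simeq0. \]
So $G=\C_0(T)$ is Gorenstein flat-cotorsion. Also
$E\otimes_RT\simeq E\otimes_RF\simeq E\otimes_RP$. By Step~2, the groups
$\Tor_i^R(E,G)$ and $\Tor^R_i(E,\C_0(P))$ are nonzero for all $i\ge1$. On the other
hand, $\Tor_i^R(E,-)$ vanishes for $i\gg0$ on any module of finite Gorenstein flat
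dimension. So both modules have infinite Gorenstein flat dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\textup{(a)}]
Let $k$ be a finite or countable field. Take $\kappa=\aleph_\omega$, with $B$ and
$\Lambda$ as in Section~\ref{sec:phi}. Put
\[ \Gamma=S=k\otimes_\ZZ B,\qquad \Sigma=\{e_t:t\in\Lambda\}. \]
Then $Q=S\otimes_BQ_\kappa\cong k$, with every $e_\alpha$ acting as $1$. Let $k_y$
be the one-dimensional $S$-module on which $e_\alpha$ acts as $1$ if $\alpha\in y$
and as $0$ otherwise. Let $U=\bigoplus_{y\in\Lambda}k_y$, regarded as a symmetric
bimodule. The ring $R$ in \eqref{eq:R} is commutative and has cardinality
$\aleph_\omega$.

We check the hypotheses of Proposition~\ref{prop:machine}. Each $k_y$ is annihilated
by some $e_\alpha$, which gives (1). For every $S$-module $Y$, the module
$U\otimes_SY=\bigoplus_yk_y\otimes_SY$ is diagonal. Since $Q_\kappa$ is flat over
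$B$, Lemma~\ref{lem:vanish} gives
\[
\Ext^i_S(Q,U\otimes_SY)\cong\Ext^i_B(Q_\kappa,U\otimes_SY)=0\qquad(i\ge0),
\]
which is (2). Finally, $e_tk_t\ne0$ gives (3).

The module $V=R\otimes_SQ\cong k[\eps]$ is finite-dimensional over $k$. So it is the
$k$-dual of $V^*=\Hom_k(V,k)$, and for flat $W$ we have
$\Ext^1_R(W,V)\cong\Tor_1^R(V^*,W)^*=0$. Thus $V$ is cotorsion. By
Proposition~\ref{prop:machine}, the simple module $G=Q$ is Gorenstein
flat-cotorsion and $\Gfd_RG=\infty$. By (F5), $\Gfcd_RG=0$. The same proposition
supplies the Ding projective module.
\end{proof}

This module $G$ has a free resolution whose terms have rank at most
$\aleph_\omega$. The example therefore shows that both parts of Theorem~\ref{A} are
sharp. For the second example we need another vanishing result.

\begin{lemma}\label{lem:field}
Let $k$ be a field with $|k|\ge\aleph_\omega$, let
$S=k[x_0^{\pm1},x_1^{\pm1},\dots]$, and let $Q$ be the field of fractions of $S$.
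Then $\Ext^i_S(Q,N)=0$ for every free $S$-module $N$ and every $i\ge0$.
\end{lemma}

\begin{proof}
Write $N=S^{(I)}$. Choose subfields $k_0\subseteq k_1\subseteq\cdots$ of $k$ with
$|k_m|=\aleph_m$. Put
\[
S_m=k_m[x_0^{\pm1},\dots,x_m^{\pm1}],\qquad
\Sigma_m=S_m\setminus\{0\},\qquad Q_m=\Sigma_m^{-1}S.
\]
We show by induction on $m$ that $\Ext^i_S(Q_m,N)=0$ for $i\le m$. The result then
follows from Lemma~\ref{lem:local}, applied to $\Sigma_m\subseteq S\setminus\{0\}$
for each $m$. The case $m=0$ holds because $\bigcap_j(x_0-1)^jN=0$.

Let $m>0$, and put $H=\Ext^m_S(Q_{m-1},N)$. By induction and
Lemma~\ref{lem:local}, it suffices to prove that
\begin{equation}\label{eq:int}
\bigcap_{\lambda\in k_m}(x_m-\lambda)H=0.
\end{equation}
The field of fractions of $S_{m-1}$ has a free resolution $L$ over $S_{m-1}$ with
$|L_i|\le\aleph_{m-1}$ for all $i$. By flatness, $S\otimes_{S_{m-1}}L$ resolves
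$Q_{m-1}$. So $H=H^m\Hom_{S_{m-1}}(L,N)$, with $S$ acting through $N$.

Let $c\colon L_m\to N$ be a cocycle whose class lies in the intersection
\eqref{eq:int}. There is a subfield $k'$ of $k$, of cardinality $\aleph_{m-1}$, that
contains $k_{m-1}$ and all coefficients of all elements of $c(L_m)$. Since
$|k_m|>|k'|\ge\aleph_0$, some $\lambda\in k_m$ is transcendental over $k'$.
Evaluation at $\lambda$ is a map $k[x_m^{\pm1}]\to k$ whose restriction to
$k'[x_m^{\pm1}]$ is injective. Compose it with a $k'$-linear left inverse of this
restriction. We obtain a $k'$-linear map
\[ \pi\colon k[x_m^{\pm1}]\to k'[x_m^{\pm1}]\subseteq k[x_m^{\pm1}] \]
that is the identity on $k'[x_m^{\pm1}]$ and annihilates the ideal $(x_m-\lambda)$.

Now write
\[
N=k[x_m^{\pm1}]\otimes_{k'}\bigl(k'[x_j^{\pm1}:j\ne m]\bigr)^{(I)}.
\]
The endomorphism $\tau=\pi\otimes1$ of $N$ is $S_{m-1}$-linear, annihilates
$(x_m-\lambda)N$, and satisfies $\tau c=c$. The induced endomorphism of $H$
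therefore annihilates $(x_m-\lambda)H$ and fixes the class of $c$. So this class is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\textup{(b)}]
Let $\Pi$ be a finitely presented group that contains a free abelian group of
countably infinite rank; Baumslag \cite{Baumslag} gives an explicit metabelian
example. Obtain $R_\ZZ$ from the group ring $\ZZ\Pi$ by adjoining generators $\eps$
and $u$ subject to the relations
\[ \eps^2=\eps u=u\eps=u^2=0,\qquad \eps g=g\eps,\qquad ug=u, \]
where $g$ runs through a finite generating set of $\Pi$. This ring is finitely
presented.

For a field $k$, put $\Gamma=k\Pi$. Let $U$ be $k\Pi$ with the regular left action
and the trivial right action of $\Pi$. Sending $u$ to $1\in U$ defines a
homomorphism from $R_k$ to the ring \eqref{eq:R}. The elements $g$, $g\eps$ and $gu$
with $g\in\Pi$ span $R_k$ and are sent to a basis. So this homomorphism is an
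isomorphism.

If $|k|<\aleph_\omega$, then $|R_k|<\aleph_\omega$. In this case (ii) and (iii) hold
by Theorems~\ref{A} and~\ref{C}.

Suppose that $|k|\ge\aleph_\omega$. Let
$S=k[x_0^{\pm1},x_1^{\pm1},\dots]\subseteq\Gamma$ be the group algebra of the free
abelian subgroup, and let $\Sigma=S\setminus\{0\}$. Hypothesis (1) of
Proposition~\ref{prop:machine} holds because $U(x_0-1)=0$. For every
$\Gamma$-module $Y$, the module
$U\otimes_\Gamma Y\cong\Gamma\otimes_k(k\otimes_\Gamma Y)$ is free over $\Gamma$,
and hence over $S$. So (2) holds by Lemma~\ref{lem:field}. Hypothesis (3) holds
because $U$ is a nonzero free left $S$-module. Proposition~\ref{prop:machine} and
(F5) now show that (ii) fails. Since Ding projective modules are Gorenstein
projective, (iii) fails too.

For $k=\mathbb C$, condition (i) says that $2^{\aleph_0}<\aleph_\omega$. Each of
$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}=\aleph_{\omega+1}$ is consistent relative
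to ZFC; see \cite{Jech}. This proves the independence statement.
\end{proof}

\end{document}
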